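\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ds}{\,ds}
\newcommand{\dt}{\,dt}
\DeclareMathOperator*{\argmin}{argmin}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Elastic curves with repelling endpoints]{Elastic curves with repelling endpoints: \\ A short proof of the convergence of minimizing movements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Badal's theorem that the minimizing movements of an open elastic curve with Coulomb repulsion between its endpoints subconverge to a global strong solution of the gradient flow. Varying the length and the tangent angle gives a first-order Euler--Lagrange system, and a first integral of its limit yields both the equations of motion and the regularity.
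\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns planar curves in the class
\begin{equation*}
\AC := \{\gamma\in H^2(0,1;\RR^2) \colon \abs{\gamma_s}\text{ is constant},\ \gamma(0)\neq\gamma(1)\}
\end{equation*}
and their steepest descent for the energy
\begin{equation*}
E(\gamma) := L+\frac{\varepsilon}{2}\int_\gamma\kappa^2\,d\mathcal H^1-\log\abs{\gamma(1)-\gamma(0)},
\end{equation*}
where $L$ is the length, $\kappa$ is the curvature and $\varepsilon>0$. Badal \cite{Badal} proposed this flow as a reduced model for a string defect joining two fractional vortices of equal charge, a configuration that arises in the spin systems of \cite{BCDP}.

He constructs the flow by De Giorgi's minimizing movements \cite{Ambrosio}. Given $\gamma_0\in\AC$ and a time step $\tau>0$, one chooses successively
\begin{equation}\label{scheme}
\gamma^\tau_0=\gamma_0,\qquad
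\gamma^\tau_{n}\in\argmin_{\gamma\in\AC}\Big\{E(\gamma)+\frac1\tau D(\gamma,\gamma^\tau_{n-1})\Big\}.
\end{equation}
If $w=\gamma-\tilde\gamma$, and $\nu$, $\tilde\nu$ are the unit normals of $\gamma$, $\tilde\gamma$, the dissipation is
\begin{equation}\label{diss}
D(\gamma,\tilde\gamma):=\frac{\tilde L}{4}\int_0^1(w\cdot\tilde\nu)^2\ds+\frac L4\int_0^1(w\cdot\nu)^2\ds+\frac12\abs{w(0)}^2+\frac12\abs{w(1)}^2 .
\end{equation}
The main theorem of \cite{Badal} states that, along a subsequence $\tau\to0$, the discrete evolutions converge to a strong solution, defined for all times, of
\begin{equation}\label{system}
\left\{
\begin{aligned}
V^\perp&=\kappa-\varepsilon\big(\kappa_{\sigma\sigma}+\tfrac12\kappa^3\big), & V^\top_\sigma&=L_t/L+\kappa V^\perp,\\
p_t&=\frac{p-q}{\abs{p-q}^2}+\gamma_\sigma-\varepsilon\kappa_\sigma\nu, & \kappa&=0\quad\text{at }s=0,\\
q_t&=\frac{q-p}{\abs{p-q}^2}-\gamma_\sigma+\varepsilon\kappa_\sigma\nu, & \kappa&=0\quad\text{at }s=1.
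\end{aligned}
\right.
\end{equation}
Here $\partial_\sigma=L^{-1}\partial_s$, the points $p=\gamma(0,\cdot)$ and $q=\gamma(1,\cdot)$ are the endpoints, and $V^\perp$, $V^\top$ are the normal and tangential components of $V=\gamma_t$.

The only earlier proof known to us is the one in \cite{Badal}, which builds on work on elastic films \cite{FFLM,Piovano}. (Our comparisons and statement numbers refer to the arXiv version of \cite{Badal}.) There a minimizer is perturbed additively and then reparametrized by constant speed, so that nonlocal terms enter the Euler--Lagrange equation. Compactness comes from a Cauchy estimate in $L^2(0,T;H^2)$ and a bootstrap to $W^{4,3/2}$ for the discrete curves. A second bootstrap gives $H^4$ regularity of the limit, and an approximation argument gives the strong form. The same reparametrization is used by Okabe and Wheeler \cite{OW} for closed $p$-elastic curves.

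We prove the same theorem, for the same scheme and initial data, without these steps. The argument is contained in Section~\ref{sec:mm} and rests on three observations.

First, $D$ controls the full $L^2$ distance between curves of bounded energy (Lemma~\ref{lem:coercive}). In \cite{Badal} the velocity bound is obtained by adding the constraint $\gamma_s\cdot(\gamma^\tau_{n-1})_s\ge0$ to \eqref{scheme}. We do not need this constraint, and we show that for small $\tau$ the schemes with and without it coincide (Theorem~\ref{thm:scheme}).

Second, a curve in $\AC$ is determined by its initial point, its length and its tangent angle, and these can be varied freely. The three variations give a first-order system for $\kappa$ and a vector field $J$, which is essentially a primitive of the normal velocity (Lemma~\ref{lem:EL}). The time discretization leaves only two error terms, both bounded pointwise by $\abs w^2/\tau$. The system passes directly to the limit.

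Third, in the limit $J\cdot\gamma_\sigma+\frac\varepsilon2\kappa^2$ is constant along the curve, and the length variation says that the constant is $1$. Hence
\begin{equation*}
J=\big(1-\tfrac\varepsilon2\kappa^2\big)\gamma_\sigma-\varepsilon\kappa_\sigma\nu .
\end{equation*}
Since $J$ is of class $H^1$ by construction, this formula gives the $H^4$ regularity. Its derivative gives the law for $V^\perp$, and its boundary values give the laws for $p$ and $q$ (Theorem~\ref{thm:main}).

Several ingredients have a history. The tangent angle was used for a second-order elastic flow by Wen \cite{Wen}, and together with minimizing movements by Okabe, Pozzi and Wheeler \cite{OPW}; in those works the metric is the $L^2$ metric on angles. Closer to our setting, Oelz \cite{Oelz} analyses the fourth-order flow of free inextensible curves through their tangent angle. The field $J$ is the contact force of rod theory, and the first integral is the classical one for the elastica; see \cite{Antman}. Finally, the sum of the two identities in \eqref{pair} below is the coupling relation of \cite[Lemma~1]{Badal}, and our H\"older compactness argument is a condensed form of the one given there. No result from these works is assumed.

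\section{Notation and Minimizing movement}\label{sec:mm}

We fix $\varepsilon>0$ and $\gamma_0\in\AC$, and set $I=[0,1]$, $\RR_+=[0,\infty)$ and $Q_T=I\times(0,T)$. Function spaces without a domain are taken over $I$, and $\norm\cdot$ is the norm of $L^2$. Positive constants $c,C$ may depend on $\varepsilon$, $\gamma_0$ and a H\"older exponent, and $C_T$ also on $T$. They never depend on $\tau$.

For $\gamma\in\AC$ let $\xi=\gamma_s/L$, and let $\nu$ be $\xi$ rotated counterclockwise by $\pi/2$. Then
\begin{equation}\label{frenet}
\xi_s=L\kappa\nu,\qquad \nu_s=-L\kappa\xi,\qquad \gamma_{ss}=L^2\kappa\nu .
\end{equation}
If $\kappa\in H^1$, it follows that
\begin{equation}\label{third}
\gamma_{sss}=L^2\kappa_s\nu-L^3\kappa^2\xi .
\end{equation}
We also put
\begin{equation*}
g:=\frac{\gamma(1)-\gamma(0)}{\abs{\gamma(1)-\gamma(0)}^2}.
\end{equation*}
Quantities attached to a curve $\tilde\gamma$ or $\gamma^\tau$ carry the same decoration as the curve.

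We use two standard interpolation inequalities on $I$:
\begin{align}
\norm u_{C^{1,\alpha}}&\le C\norm u^{\vartheta}\norm u_{H^2}^{1-\vartheta},\qquad 0<\alpha<\tfrac12,\quad \vartheta=\tfrac{1-2\alpha}{4},\label{int1}\\
\norm u_{H^2}^2&\le C\norm u_{H^1}\norm u_{H^3}.\label{int2}
\end{align}
For \eqref{int2} and the estimate $\norm u_{C^1}\le C\norm u^{1/4}\norm u_{H^2}^{3/4}$ see \cite[Chapter~5]{AF}. The latter gives \eqref{int1}, because the H\"older seminorm satisfies $[u_s]_\alpha\le\norm{u_{ss}}^{2\alpha}(2\norm{u_s}_{L^\infty})^{1-2\alpha}$.

\subsection{Scheme}

All curves produced by the scheme will lie in $K:=\{\gamma\in\AC\colon E(\gamma)\le E(\gamma_0)\}$. Since
\begin{equation*}
E(\gamma)=L+\frac{\varepsilon}{2L^3}\norm{\gamma_{ss}}^2-\log\abs{\gamma(1)-\gamma(0)}\ge L-\log L\ge1,
\end{equation*}
every $\gamma\in K$ satisfies
\begin{equation}\label{apriori}
c\le\abs{\gamma(1)-\gamma(0)}\le L\le C,\qquad \norm\kappa+\norm{\gamma_s}_{H^1}\le C.
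\end{equation}
In particular, a sequence in $K$ that converges in $C^1$ also converges weakly in $H^2$. Thus $K$ is closed, and $E$ is lower semicontinuous on $K$, with respect to $C^1$ convergence.

\begin{lemma}[Coercivity of the dissipation]\label{lem:coercive}
For $\gamma,\tilde\gamma\in K$ and $w=\gamma-\tilde\gamma$,
\begin{equation*}
\norm w^2+\abs{w(0)}^2+\abs{w(1)}^2+\abs{L-\tilde L}^2\le C\,D(\gamma,\tilde\gamma).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
Let $d=D(\gamma,\tilde\gamma)^{1/2}$. By \eqref{diss} and \eqref{apriori}, each of $\abs{w(0)}$, $\abs{w(1)}$, $\norm{w\cdot\nu}$ and $\norm{w\cdot\tilde\nu}$ is at most $Cd$. By \eqref{frenet} and the Cauchy--Schwarz inequality, so are the $L^1$ norms of $w\cdot\gamma_{ss}$ and $w\cdot\tilde\gamma_{ss}$. Since $\abs{\gamma_s}=L$ and $\abs{\tilde\gamma_s}=\tilde L$,
\begin{equation}\label{pair}
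\begin{aligned}
(w\cdot\gamma_s)_s&=\tfrac12\big(L^2-\tilde L^2+\abs{w_s}^2\big)+w\cdot\gamma_{ss},\\
(w\cdot\tilde\gamma_s)_s&=\tfrac12\big(L^2-\tilde L^2-\abs{w_s}^2\big)+w\cdot\tilde\gamma_{ss}.
\end{aligned}
\end{equation}
Integration over $I$ gives $\big|L^2-\tilde L^2\pm\norm{w_s}^2\big|\le Cd$ for both signs, that is,
\begin{equation*}
\abs{L^2-\tilde L^2}+\norm{w_s}^2\le Cd.
\end{equation*}
This bounds $\abs{L-\tilde L}$. It also shows that the first line of \eqref{pair} has $L^1$ norm at most $Cd$. As $\abs{w(0)}\le Cd$, we get $\abs{w\cdot\xi}\le Cd$ on $I$. Together with $\norm{w\cdot\nu}\le Cd$, this proves $\norm w\le Cd$.
\end{proof}

\begin{theorem}[Existence of minimizers]\label{thm:scheme}
Let $\tilde\gamma\in K$ and $0<\tau<1$. The functional $F:=E+\tau^{-1}D(\cdot,\tilde\gamma)$ attains its minimum on $\AC$, and also on $\{\gamma\in\AC\colon\gamma_s\cdot\tilde\gamma_s\ge0\}$. In both cases the minimizers lie in $K$ and satisfy
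\begin{equation}\label{descent}
E(\gamma)+\tau^{-1}D(\gamma,\tilde\gamma)\le E(\tilde\gamma).
\end{equation}
There is $\tau_0>0$, depending only on $\varepsilon$ and $\gamma_0$, such that the two problems have the same minimizers when $\tau<\tau_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
Since $\tilde\gamma$ competes in both problems, only curves satisfying \eqref{descent} matter. They lie in $K$, and Lemma~\ref{lem:coercive} and \eqref{apriori} give $\norm w\le C\sqrt\tau$ and $\norm w_{H^2}\le C$ for $w=\gamma-\tilde\gamma$. A minimizing sequence therefore has a subsequence converging in $C^1$ to a curve in $K$. Under this convergence $E$ is lower semicontinuous, $D$ is continuous and the constraint is preserved, so the limit is a minimizer.

By \eqref{int1} with $\alpha=\frac14$, every curve satisfying \eqref{descent} has $\norm{w_s}_{L^\infty}\le C\tau^{1/16}$. For small $\tau$ it thus satisfies $\gamma_s\cdot\tilde\gamma_s\ge\tilde L(\tilde L-C\tau^{1/16})>0$, and the constraint excludes none of these curves.
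\end{proof}

From now on $\tau<\tau_0$, and $(\gamma^\tau_n)_n\subset K$ is any sequence satisfying \eqref{scheme}. By Theorem~\ref{thm:scheme}, this covers the constrained scheme of \cite{Badal} as well.

\subsection{Compactness}

\begin{definition}[Interpolants]
For $n\ge1$ and $(n-1)\tau<t\le n\tau$, let $\gamma^\tau(\cdot,t):=\gamma^\tau_n$ and $\tilde\gamma^\tau(\cdot,t):=\gamma^\tau_{n-1}$. Set
\begin{equation*}
V^\tau:=\frac{\gamma^\tau-\tilde\gamma^\tau}{\tau},\qquad
\Lambda^\tau:=\frac{L^\tau-\tilde L^\tau}{\tau},\qquad
\hat\gamma^\tau(\cdot,t):=\gamma_0+\int_0^tV^\tau(\cdot,t')\,dt'.
\end{equation*}
Thus $\hat\gamma^\tau$ is the piecewise affine interpolant of $(\gamma^\tau_n)_n$.
\end{definition}

Summing \eqref{descent} over all steps and using Lemma~\ref{lem:coercive}, we find
\begin{equation}\label{velocity}
\int_0^\infty\Big(\norm{V^\tau}^2+\abs{V^\tau(0,t)}^2+\abs{V^\tau(1,t)}^2+\abs{\Lambda^\tau}^2\Big)\dt
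\le\frac C\tau\sum_{n\ge1}D(\gamma^\tau_n,\gamma^\tau_{n-1})\le C.
\end{equation}

\begin{theorem}[H\"older compactness]\label{thm:compact}
Every sequence $\tau\to0$ has a subsequence for which there is a map $\gamma\colon I\times\RR_+\to\RR^2$ with the following properties. We have $\gamma(\cdot,0)=\gamma_0$ and $\gamma(\cdot,t)\in K$ for all $t\ge0$. For all $T>0$, $0<\alpha<\frac12$ and $0<\beta<\frac{1-2\alpha}8$,
\begin{equation}\label{strong}
\hat\gamma^\tau\to\gamma\ \text{ in }C^{0,\beta}([0,T];C^{1,\alpha}),\qquad
\gamma^\tau,\tilde\gamma^\tau\to\gamma\ \text{ in }L^\infty(0,T;C^{1,\alpha}).
\end{equation}
Moreover, with $p=\gamma(0,\cdot)$, $q=\gamma(1,\cdot)$ and $L=\abs{\gamma_s}$,
\begin{equation}\label{weak}
V^\tau\rightharpoonup V:=\gamma_t\ \text{ in }L^2(Q_T),\qquad
\big(V^\tau(0,\cdot),V^\tau(1,\cdot),\Lambda^\tau\big)\rightharpoonup(p_t,q_t,L_t)\ \text{ in }L^2(0,T).
\end{equation}
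\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By \eqref{velocity}, $\norm{\hat\gamma^\tau(\cdot,t_2)-\hat\gamma^\tau(\cdot,t_1)}\le C\abs{t_2-t_1}^{1/2}$. Together with \eqref{apriori}, this gives $\norm{\hat\gamma^\tau(\cdot,t)}_{H^2}\le C_T$ for $t\le T$. The Arzel\`a--Ascoli theorem and a diagonal argument provide a subsequence converging in $C([0,T];L^2)$ for every $T$. By \eqref{int1}, it converges in $C([0,T];C^{1,\alpha})$ and is bounded in $C^{0,\vartheta/2}([0,T];C^{1,\alpha})$. It therefore converges in $C^{0,\beta}([0,T];C^{1,\alpha})$ for $\beta<\vartheta/2$.

The curves $\gamma^\tau(\cdot,t)$ and $\tilde\gamma^\tau(\cdot,t)$ are values of $\hat\gamma^\tau$ at times within $\tau$ of $t$. This gives the rest of \eqref{strong}, and $\gamma(\cdot,t)\in K$ because $K$ is closed. Finally, the four sequences in \eqref{weak} are bounded in $L^2$ by \eqref{velocity}, and their primitives in time converge uniformly to $\gamma-\gamma_0$, $p-p(0)$, $q-q(0)$ and $L-L(0)$. This identifies their weak limits.
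\end{proof}

The next lemma contains everything else that we need from minimality.

\begin{lemma}[Euler--Lagrange system]\label{lem:EL}
Let $\tilde\gamma\in K$, and let $\gamma$ minimize $F=E+\tau^{-1}D(\cdot,\tilde\gamma)$ on $\AC$. Put $w=\gamma-\tilde\gamma$, $V=w/\tau$ and
\begin{equation*}
f:=\tfrac12\tilde L(V\cdot\tilde\nu)\tilde\nu+\tfrac12L(V\cdot\nu)\nu,\qquad
J(s):=g+V(0)+\int_0^sf\,ds'.
\end{equation*}
Then $\kappa\in H^1_0$ and
\begin{equation}\label{EL}
J(1)=g-V(1),\qquad
\varepsilon\kappa_s=-L(J\cdot\nu+\rho),\qquad
\int_0^1\Big(J\cdot\xi+\frac\varepsilon2\kappa^2-r\Big)\ds=1,
\end{equation}
where $\rho:=\frac12(V\cdot\nu)(w\cdot\xi)$ and $r:=\frac14(V\cdot\nu)(w\cdot\nu)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:EL}]
Identify $\RR^2$ with $\mathbb C$ and write $\xi=e^{i\theta}$, where $\theta\in H^1$ and $\theta_s=L\kappa$. Given $a\in\RR^2$, $\ell\in\RR$ and a real function $\varphi\in H^1$, the curve
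\begin{equation*}
\gamma^\delta(s):=\gamma(0)+\delta a+(L+\delta\ell)\int_0^se^{i(\theta+\delta\varphi)}\,ds'
\end{equation*}
belongs to $\AC$ for small $\abs\delta$. Its length is $L+\delta\ell$, its normal is $ie^{i(\theta+\delta\varphi)}$, and its bending energy is $\frac{\varepsilon}{2(L+\delta\ell)}\norm{\theta_s+\delta\varphi_s}^2$. At $\delta=0$ the normal has $\delta$-derivative $-\varphi\xi$, and the curve has $\delta$-derivative $\eta$, where
\begin{equation*}
\eta(0)=a,\qquad \eta_s=\ell\xi+L\varphi\nu .
\end{equation*}
Consequently, at $\delta=0$,
\begin{align*}
\frac{d}{d\delta}E(\gamma^\delta)&=\ell\Big(1-\frac\varepsilon2\norm\kappa^2\Big)+\varepsilon\int_0^1\kappa\varphi_s\ds-g\cdot\big(\eta(1)-\eta(0)\big),\\
\frac1\tau\frac{d}{d\delta}D(\gamma^\delta,\tilde\gamma)&=\int_0^1\big(f\cdot\eta+\ell r-L\rho\varphi\big)\ds+V(0)\cdot\eta(0)+V(1)\cdot\eta(1).
\end{align*}
The terms with $r$ and $\rho$ come from varying $L$ and $\nu$ in the second term of \eqref{diss}. The sum of the two lines vanishes by minimality.

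Taking $\ell=0$ and $\varphi=0$ gives $V(0)+V(1)+\int_0^1f\ds=0$, that is, $J(1)=g-V(1)$. For general $(a,\ell,\varphi)$, the terms containing $\eta$ therefore add up to
\begin{equation*}
\int_0^1J_s\cdot\eta\ds+J(0)\cdot\eta(0)-J(1)\cdot\eta(1)=-\int_0^1J\cdot(\ell\xi+L\varphi\nu)\ds .
\end{equation*}
Hence, for all $\ell\in\RR$ and $\varphi\in H^1$,
\begin{equation*}
\ell\Big(1-\int_0^1\Big(J\cdot\xi+\frac\varepsilon2\kappa^2-r\Big)\ds\Big)+\int_0^1\Big(\varepsilon\kappa\varphi_s-L(J\cdot\nu+\rho)\varphi\Big)\ds=0 .
\end{equation*}
This gives the other two equations in \eqref{EL}, and $\kappa\in H^1$. Since $\varphi(0)$ and $\varphi(1)$ are arbitrary, it also gives $\kappa(0)=\kappa(1)=0$.
\end{proof}

We apply the lemma at each time step and write $f^\tau,J^\tau,\rho^\tau,r^\tau$ for the resulting functions on $Q_T$. The errors $\rho^\tau$ and $r^\tau$ are bounded pointwise by $\abs{V^\tau}\abs{\gamma^\tau-\tilde\gamma^\tau}$. So, along the subsequence of Theorem~\ref{thm:compact}, \eqref{velocity} and \eqref{strong} give
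\begin{equation}\label{errors}
\rho^\tau,\,r^\tau\to0\quad\text{in }L^2(Q_T).
\end{equation}

\begin{theorem}[Convergence of the curvature]\label{thm:curv}
Along the subsequence of Theorem~\ref{thm:compact}, and for every $T>0$, we have $\gamma^\tau,\tilde\gamma^\tau\to\gamma$ in $L^2(0,T;H^2)$. Moreover, $\kappa^\tau\to\kappa$ strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
By \eqref{apriori} and \eqref{velocity}, $J^\tau$ is bounded in $L^2(Q_T)$. By \eqref{EL} and \eqref{errors}, $\kappa^\tau$ is then bounded in $L^2(0,T;H^1_0)$. Since
\begin{equation*}
\norm{(\kappa^\tau)^2}\le\norm{\kappa^\tau}\,\norm{\kappa^\tau}_{L^\infty}\le C\norm{\kappa^\tau_s},
\end{equation*}
formula \eqref{third} bounds $\gamma^\tau$, and hence $\gamma$, in $L^2(0,T;H^3)$. Now \eqref{int2} and \eqref{strong} give $\gamma^\tau\to\gamma$ in $L^2(0,T;H^2)$, and the claims on $\kappa^\tau=(L^\tau)^{-2}\gamma^\tau_{ss}\cdot\nu^\tau$ follow.

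The map $\tilde\gamma^\tau$ equals $\gamma_0$ for $t\le\tau$ and is the time translate of $\gamma^\tau$ by $\tau$ afterwards. It has the same limit by the continuity of translations in $L^2$.
\end{proof}

\subsection{Convergence}

We can now prove the main theorem of \cite{Badal}, which is Theorem~9 there. As in that paper, the velocities of the endpoints are the time derivatives of the trajectories $p$ and $q$.

\begin{theorem}[Long-time existence]\label{thm:main}
Let $\varepsilon>0$ and $\gamma_0\in\AC$, and let $\gamma$ be any limit given by Theorem~\ref{thm:compact}. Put $V^\perp=V\cdot\nu$ and $V^\top=V\cdot\xi$. For all $0<\alpha<\frac12$ and $0<\beta<\frac{1-2\alpha}8$,
\begin{gather*}
\gamma\in C^{0,\beta}_\loc(\RR_+;C^{1,\alpha})\cap H^1_\loc(\RR_+;L^2)\cap L^2_\loc(\RR_+;H^4),\\
V^\top\in L^{3/2}_\loc(\RR_+;W^{1,3/2}),\qquad p,\,q,\,L\in H^1_\loc(\RR_+).
\end{gather*}
The system \eqref{system} holds: for almost every $t$ and $s$,
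\begin{align}
V^\perp&=\kappa-\varepsilon\Big(\frac{\kappa_{ss}}{L^2}+\frac12\kappa^3\Big),\label{normal}\\
V^\top_s&=L_t+L\kappa V^\perp,\label{tangential}\\
p_t&=-g+\Big(\xi-\frac\varepsilon L\kappa_s\nu\Big)\Big|_{s=0},\qquad
q_t=g-\Big(\xi-\frac\varepsilon L\kappa_s\nu\Big)\Big|_{s=1},\label{ends}\\
\kappa(0,t)&=\kappa(1,t)=0.\label{natural}
\end{align}
In addition, the traces of $V^\top$ at $s=0$ and $s=1$ are $p_t\cdot\xi(0,t)$ and $q_t\cdot\xi(1,t)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The H\"older and $H^1$ regularity in time is contained in Theorem~\ref{thm:compact}, and \eqref{natural} in Theorem~\ref{thm:curv}. Fix $T>0$.

\emph{Passage to the limit.} By \eqref{strong} and \eqref{apriori}, the lengths, tangents and normals of $\gamma^\tau$ and $\tilde\gamma^\tau$ converge uniformly, and so does $g^\tau$. By \eqref{weak}, $f^\tau\rightharpoonup LV^\perp\nu$ in $L^2(Q_T)$, and $J^\tau$ converges weakly in $L^2(0,T;H^1)$ to a field $J$ with
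\begin{equation}\label{force}
J_s=LV^\perp\nu,\qquad J(0,t)=g+p_t,\qquad J(1,t)=g-q_t .
\end{equation}
By \eqref{errors} and Theorem~\ref{thm:curv}, the last two equations in \eqref{EL} become, for almost every $t$,
\begin{equation}\label{moment}
\varepsilon\kappa_s=-L\,J\cdot\nu,\qquad\int_0^1\Big(J\cdot\xi+\frac\varepsilon2\kappa^2\Big)\ds=1 .
\end{equation}

\emph{The first integral.} For almost every $t$, the functions $J$, $\xi$ and $\kappa$ lie in $H^1$. By \eqref{frenet}, \eqref{force} and \eqref{moment},
\begin{equation*}
\Big(J\cdot\xi+\frac\varepsilon2\kappa^2\Big)_s=J_s\cdot\xi+\kappa\big(L\,J\cdot\nu+\varepsilon\kappa_s\big)=0 .
\end{equation*}
This function of $s$ is thus constant, and it has mean $1$. Therefore
\begin{equation}\label{key}
J=\Big(1-\frac\varepsilon2\kappa^2\Big)\xi-\frac\varepsilon L\kappa_s\nu .
\end{equation}

\emph{Regularity and the equations of motion.} Recall that $H^1$ is an algebra, that $J\in L^2(0,T;H^1)$, and that $\xi,\nu$ are bounded in $H^1$ uniformly in $t$. The two components of \eqref{key} show that
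\begin{equation}\label{reg}
\kappa^2,\ \kappa_s\in L^2(0,T;H^1),
\end{equation}
and then \eqref{third} gives $\gamma\in L^2(0,T;H^4)$. Differentiating \eqref{key} and taking the normal component, we obtain from \eqref{force}
\begin{equation*}
LV^\perp=L\kappa\Big(1-\frac\varepsilon2\kappa^2\Big)-\frac\varepsilon L\kappa_{ss},
\end{equation*}
which is \eqref{normal}. Evaluating \eqref{key} at $s=0$ and $s=1$, and using \eqref{force} and \eqref{natural}, we obtain \eqref{ends}.

\emph{The tangential velocity.} Let $\mu^\tau=\gamma^\tau_s+\tilde\gamma^\tau_s$. Adding the two identities in \eqref{pair} and dividing by $\tau$ gives
\begin{equation*}
(V^\tau\cdot\mu^\tau)_s=(L^\tau+\tilde L^\tau)\Lambda^\tau+V^\tau\cdot\mu^\tau_s .
\end{equation*}
Here $\mu^\tau\to2L\xi$ uniformly, and $\mu^\tau_s\to2L^2\kappa\nu$ in $L^2(Q_T)$ by Theorem~\ref{thm:curv}. Multiply by $\phi\in C^1(\overline{Q_T})$, integrate by parts in $s$, and pass to the limit using \eqref{weak}. The result is
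\begin{equation*}
\int_0^TL\Big(q_t\cdot(\phi\xi)\big|_{s=1}-p_t\cdot(\phi\xi)\big|_{s=0}\Big)\dt
=\int_{Q_T}L\Big(V^\top\phi_s+\big(L_t+L\kappa V^\perp\big)\phi\Big)\ds\dt .
\end{equation*}
As $L\ge c$ does not depend on $s$, this proves \eqref{tangential} and the assertion on the traces. Finally,
\begin{equation*}
\int_0^1\kappa^6\ds\le\norm\kappa^2\norm{\kappa^2}_{L^\infty}^2\le C\norm{\kappa^2}_{H^1}^2,
\end{equation*}
so $\kappa\in L^6(Q_T)$ by \eqref{reg}. By H\"older's inequality $\kappa V^\perp\in L^{3/2}(Q_T)$, and \eqref{tangential} gives $V^\top\in L^{3/2}(0,T;W^{1,3/2})$.
\end{proof}

\begin{remark}
The weak formulation in \cite[Theorem~8]{Badal} is \eqref{force} tested with a vector field $\eta$. Indeed, by \eqref{natural} and \eqref{key},
\begin{equation*}
\int_0^1\Big(\frac\varepsilon{L^3}\gamma_{ss}\cdot\eta_{ss}+\frac1L\Big(1-\frac{3\varepsilon}2\kappa^2\Big)\gamma_s\cdot\eta_s\Big)\ds=\int_0^1J\cdot\eta_s\ds\qquad\text{for all }\eta\in H^2 .
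\end{equation*}
The auxiliary bounds in \cite{Badal} on fourth derivatives of the discrete curves are not needed here, and we have not reproved them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Ambrosio} L.~Ambrosio, \emph{Minimizing movements}, Rend. Accad. Naz. Sci. XL Mem. Mat. Appl. (5) \textbf{19} (1995), 191--246.

\bibitem{Antman} S.~S. Antman, \emph{Nonlinear Problems of Elasticity}, 2nd ed., Springer, 2005.

\bibitem{Badal} R.~Badal, \emph{Curve-shortening flow of open, elastic curves in $\RR^2$ with repelling endpoints: A minimizing movement approach}, arXiv:1902.08079 (2019). Published as \emph{Curve-shortening of open elastic curves with repelling endpoints: A minimizing movements approach}, Interfaces Free Bound. \textbf{24} (2022), 389--430.

\bibitem{BCDP} R.~Badal, M.~Cicalese, L.~De Luca and M.~Ponsiglione, \emph{$\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects}, Comm. Math. Phys. \textbf{358} (2018), 705--739.

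\bibitem{FFLM} I.~Fonseca, N.~Fusco, G.~Leoni and M.~Morini, \emph{Motion of elastic thin films by anisotropic surface diffusion with curvature regularization}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 425--466.

\bibitem{Oelz} D.~Oelz, \emph{On the curve straightening flow of inextensible, open, planar curves}, SeMA J. \textbf{54} (2011), 5--24.

\bibitem{OPW} S.~Okabe, P.~Pozzi and G.~Wheeler, \emph{A gradient flow for the $p$-elastic energy defined on closed planar curves}, arXiv:1811.06608 (2018).

\bibitem{OW} S.~Okabe and G.~Wheeler, \emph{The $p$-elastic flow for planar closed curves with constant parametrization}, arXiv:2104.03570 (2021).

\bibitem{Piovano} P.~Piovano, \emph{Evolution of elastic thin films with curvature regularization via minimizing movements}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 337--367.

\bibitem{Wen} Y.~Wen, \emph{$L^2$ flow of curve straightening in the plane}, Duke Math. J. \textbf{70} (1993), 683--698.

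\end{thebibliography}

\end{document}
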